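\documentclass[12pt]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hb}{\mathcal{H}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\AG}{\mathcal{A}_{\Gamma}}
\newcommand{\AI}{\mathcal{A}_{I}}
\newcommand{\AIt}{\widetilde{\mathcal{A}}_{I}}

\begin{document}

\title[An integral formula for Siegel modular forms]{An integral formula for the Siegel modular forms of higher Chow cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
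We give a short proof of Ma's theorem relating the K-theory elevator to the Siegel operator,
by writing both sides as integrals of a single differential form over the cycle.
The same formula bounds the poles of the modular forms.
Neither the admissibility of normal functions nor a limit formula for Abel-Jacobi invariants is needed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

An abelian variety of dimension $g$ can degenerate to the product of
an abelian variety of dimension $g-1$ and a nodal rational curve.
For modular forms, this degeneration gives the \textit{Siegel operator}
\begin{equation*}
\textrm{genus } g \: \rightsquigarrow \: \textrm{genus } g-1.
\end{equation*}
For higher Chow cycles, it gives the \textit{K-theory elevator}
\begin{equation*}
\textrm{type } (2, n) \: \rightsquigarrow \: \textrm{type } (2, n+1),
\end{equation*}
which reads the coordinate of the nodal curve as one more cubical coordinate.
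Ma \cite{Ma} discovered that the two operations correspond to each other when $g\leq 3$.
The aim of this paper is to prove this by a direct calculation.

We first state the results without base change.
Let ${\AG}$ be a Siegel modular variety of genus $g\leq 3$ with $-1\notin\Gamma$.
Let $Z$ be a family of nullhomologous higher Chow cycles of type $(2, 3-g)$
on the universal abelian variety over a Zariski open set $U\subset{\AG}$,
and let $f_Z$ be its primitive infinitesimal invariant.

\begin{theorem}[Ma; Theorem \ref{thm: modular}]\label{thm: intro modular}
The invariant $f_Z$ is a meromorphic Siegel modular form of weight ${\Sym}^4\otimes\det^{-1}$.
Its poles are at most simple and lie outside $U$.
For $g=1$ it has no pole at the cusps.
\end{theorem}

Now let $g\geq 2$, and suppose that $Z$ extends to an irreducible rank $1$ degeneration over a cusp ${\AI}$.
Write $Z_I$ for its K-theory elevator and $\Phi_I$ for the Siegel operator.
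Under the hypotheses recalled in \S \ref{sec: elevator}, the main theorem is the following.

\begin{theorem}[Ma; Theorem \ref{thm: main}]\label{thm: intro main}
The modular forms $\Phi_If_Z$ and $f_{Z_I}$ agree up to a nonzero constant.
\end{theorem}

We prove the full versions of both statements (\cite{Ma} Theorems 4.2 and 6.2),
in which $Z$ is defined on an \'etale cover of $U$.

The original proof of Theorem \ref{thm: intro main}, the only one we know of, has three parts.
The invariant is extended to the toroidal boundary by the admissibility of the normal function.
The Siegel operator is computed for each term of the Koszul complex.
Then the limit formula of \cite{elevator} for Abel-Jacobi invariants is differentiated.
We replace all three by a formula of the shape
\begin{equation}\label{eqn: intro}
f_Z(\tau; v) = \int_{Z}\frac{dz_1}{z_1}\wedge\cdots\wedge\frac{dz_n}{z_n}\wedge\eta, \qquad n=3-g,
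\end{equation}
where $f_Z(\tau;\cdot)$ is viewed as a quartic form in $v\in{\C}^g$
and $\eta$ is an explicit test form (Proposition \ref{prop: integral}).
It is proved by integrating by parts in the rank $1$ direction $v\,{}^tv$ of the Siegel upper half space.

To compute $\Phi_I$ it is enough to take $\tau$ block diagonal and $v_g=0$.
There the test form in genus $g$ is the test form in genus $g-1$ multiplied by $d\zeta/\zeta$,
where $\zeta$ specializes to the coordinate of the nodal curve.
So the formulae \eqref{eqn: intro} for $Z$ and for $Z_I$ have the same integrand.
Moreover, $\eta$ contains a closed $1$-form of which only the cohomology class matters.
We choose it to vanish near the points where the limit of $Z$ is badly behaved,
and then the integrals converge without any estimate.
From the theory of regulators we use only the general properties listed in \S \ref{ssec: regulator}.

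Formula \eqref{eqn: intro} has classical ancestors.
Griffiths \cite{Gr} computed infinitesimal invariants by integrating over the cycle,
and Voisin \cite{Vo1} related them to the class of the cycle in the total space
(see \cite{Vo2} \S 2 for a recent account).
The idea of using directions in which some holomorphic $1$-forms remain holomorphic
is due to Collino and Pirola \cite{CP}, who obtained the plane quartic from the Ceresa cycle;
see also Hain \cite{Ha}.
Collino \cite{Co} carried the method over to higher cycles and gave the first examples of the elevator.
In genus $1$, the passage from $K_2$ to weight $3$ forms by $d\log$ is familiar from Beilinson's work \cite{Be}.
The observation that the Siegel operator selects test forms containing $dz/z$ already guides the proof in \cite{Ma}.
What we add is the choice of test form and the resulting elementary passage to the limit.

\section{Siegel modular forms}\label{sec: SMF}

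This section fixes coordinates. We refer to \cite{vdG} for the general theory.

\subsection{The universal family}\label{ssec: coordinates}

Let $\Lambda$ be a symplectic lattice of rank $2g$, $1\leq g\leq 3$,
and let $\Gamma<{\rm Sp}(\Lambda)$ be of finite index with $-1\notin\Gamma$.
Choose a symplectic basis $a_1,\dots,a_g,b_1,\dots,b_g$ of $\Lambda_{\Q}$,
and let $(x,y)$ be the corresponding coordinates on $\Lambda_{\R}$.
Then ${\AG}={\HH}_g/\Gamma$, where ${\HH}_g$ is the Siegel upper half space.
The universal abelian variety over ${\HH}_g$ is the $C^{\infty}$-manifold $(\Lambda_{\R}/\Lambda)\times{\HH}_g$
with the holomorphic coordinates $\tau\in{\HH}_g$ and
\begin{equation*}
u=x+\tau y\in{\C}^g.
\end{equation*}
Locally on the base, any holomorphic section may be used as the origin of these coordinates.
The family descends to the locus $\mathcal{A}_{\Gamma}^{\circ}\subset{\AG}$ of trivial stabilizers.

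The Hodge bundle ${\E}$ is framed by $du_1,\dots,du_g$, and ${\LL}=\det{\E}$ by their wedge product.
A modular form of weight ${\Sym}^k\otimes\det^l$ is a $\Gamma$-invariant section of ${\Sym}^k{\E}\otimes{\LL}^{l}$,
with the usual condition at the cusps if $g=1$.
Using the frames, we write it as a function $f(\tau;v)$ which is a form of degree $k$ in $v\in{\C}^g$.

\subsection{Siegel operator}\label{ssec: Siegel}

Let $g\geq 2$.
A line $I\subset\Lambda_{\Q}$ determines a cusp ${\AI}$ of the Satake compactification $\mathcal{A}_{\Gamma}^{\ast}$.
It is a Siegel modular variety for $I^{\perp}/I$.
We fix a generator of $I\cap\Lambda$ and use only bases in which it is $a_g$.
A prime on a vector denotes its first $g-1$ entries, and we write
\begin{equation*}
\tau=\begin{pmatrix}\tau' & w\\ {}^tw & \tau_{gg}\end{pmatrix}, \qquad t=\exp(2\pi i\tau_{gg}/\ell),
\end{equation*}
where $\ell$ is the width of the cusp.
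For a holomorphic modular form $f$, the limit
\begin{equation}\label{eqn: Siegel}
\Phi_If(\tau';v')=\lim_{t\to 0}f(\tau',w,t;v)
\end{equation}
exists, is independent of $w$ and $v_g$, and is a modular form of weight ${\Sym}^k\otimes\det^l$ on ${\AI}$
(\cite{We}, \cite{vdG}).
It does not depend on the rest of the basis.

Following \cite{Ma}, we call a meromorphic modular form \textit{regular at $I$} if it is a quotient $f=f_1/f_0$
of holomorphic ones with $f_0$ scalar-valued and $\Phi_If_0\not\equiv 0$.
One then sets $\Phi_If=\Phi_If_1/\Phi_If_0$.
Thus \eqref{eqn: Siegel} remains true wherever $\Phi_If_0(\tau')\ne 0$.

\section{Higher Chow cycles}\label{sec: Chow}

Here we collect what will be used about regulators. Tate twists are omitted.

\subsection{Regulators}\label{ssec: regulator}

Let $X$ be smooth and quasi-projective, and let $\square^n=({\proj}^1-\{1\})^n$ have coordinates $z_1,\dots,z_n$.
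Its faces are obtained by setting some coordinates equal to $0$ or $\infty$.
A \textit{higher Chow cycle} $Z$ of type $(2,n)$ is a codimension $2$ cycle on $X\times\square^n$
which meets the faces properly and has degenerate boundary.
It is a \textit{family} of cycles on $X\to S$ if it also meets each $X_s\times\square^n$ and its faces properly.

Bloch \cite{Bl} attaches to $Z$ a class in the Deligne-Beilinson cohomology $H^{4-n}_{\mathcal{D}}(X,{\Z}(2))$,
compatibly with pullback.
This class has a Betti component in $H^{4-n}(X,{\Z})$ and a de Rham component
\begin{equation*}
[Z]\in H^{4-n}(F^2A^{\bullet}(X)).
\end{equation*}
Here $F^pA^{\bullet}$ is the complex of $C^{\infty}$-forms of holomorphic degree $\geq p$;
currents compute the same cohomology.
We need three kinds of representatives of $[Z]$.

\begin{enumerate}
\item[(R1)] Suppose that the Betti component vanishes on an open set $M\subset X$ in the classical topology.
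Then there is a $C^{\infty}$-form $R$ on $M$ such that $dR\in F^2$ represents $\pm[Z]|_M$,
and such that $R|_A$ represents the Abel-Jacobi invariant of $Z|_A$ for every smooth projective $A\subset M$.
\item[(R2)] For any normal crossing compactification of $X$,
the class $[Z]$ is represented by a $C^{\infty}$-form with logarithmic poles along the boundary.
\item[(R3)] Up to a nonzero constant depending only on $n$, the class $[Z]$ is represented by the current
\begin{equation*}
\Omega_Z\colon\eta\mapsto\int_Z\lambda_n\wedge\eta, \qquad
\lambda_n=\frac{dz_1}{z_1}\wedge\cdots\wedge\frac{dz_n}{z_n}.
\end{equation*}
\end{enumerate}

The first two come from the definitions (see \cite{EV}).
Indeed, (R1) is the cohomology sequence of
$0\to\Omega^{<2}[-1]\to{\Z}(2)_{\mathcal{D}}\to{\Z}\to 0$ on $M$, with $\Omega^{<2}$ resolved by $A^{\bullet}/F^2$,
and (R2) holds because Deligne-Beilinson cohomology is defined with logarithmic forms.
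For (R3) see \cite{KLM} \S\S 4--5 and \cite{KL}.
The real intersection conditions imposed there play no role in (R3):
a multiple of $Z$ satisfies them after adding a boundary $\partial Y$,
and $\Omega_{\partial Y}$ is a constant multiple of $d\Omega_Y$.

\subsection{Infinitesimal invariants}\label{ssec: inf}

From now on $n=3-g$.
Let $S\to U$ be an \'etale cover of degree $d$, where $U\subset\mathcal{A}_{\Gamma}^{\circ}$ is Zariski open,
and let $\pi\colon X\to S$ be the pullback of the universal family.
Let $Z$ be a family of cycles of type $(2,n)$ on it which is nullhomologous on the fibers.
The last condition is automatic for $n>0$.

Let $(\Hb^g,\mathcal{F}^{\bullet},\nabla)$ be the Gauss-Manin bundle of degree $g$.
The Abel-Jacobi invariants of the fibers $Z_s$ form the normal function $\nu_Z$,
a holomorphic section of $\Hb^g/(\mathcal{F}^2+R^g\pi_{\ast}{\Z})$.
For a local lift $\tilde{\nu}$ to $\Hb^g$, the derivative $\nabla\tilde{\nu}$ lies in $\mathcal{F}^1\otimes\Omega^1_S$.
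It defines a section $\delta\nu_Z$ of the middle cohomology of the Koszul complex
\begin{equation*}
\Hb^{2,g-2}\to\Hb^{1,g-1}\otimes\Omega^1_S\to\Hb^{0,g}\otimes\Omega^2_S.
\end{equation*}
Let $\mathcal{K}_g$ be the direct summand of this complex formed by the primitive cohomology.
The \textit{primitive infinitesimal invariant} $\delta\nu_Z^+$ is the component of $\delta\nu_Z$ in $H^1\mathcal{K}_g$.

\section{The integral formula}\label{sec: integral}

In this section we prove \eqref{eqn: intro} and deduce the full version of Theorem \ref{thm: intro modular}.

\subsection{Rank $1$ directions}\label{ssec: test form}

For $v\in{\C}^g$, let $\partial_v$ be the constant holomorphic vector field on ${\HH}_g$ with $\partial_v\tau_{jk}=v_jv_k$.
We lift it to the universal family by keeping $(x,y)$ fixed.
The forms
\begin{equation*}
\theta_j=dx_j+\sum_k\tau_{jk}dy_k=du_j-\sum_ky_kd\tau_{jk}
\end{equation*}
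are of type $(1,0)$ on the total space.
Fix $N$ such that every $y_j$ maps $\Lambda$ into $N^{-1}{\Z}$,
and let $\rho$ be \textit{any} $C^{\infty}$-function on ${\R}/N^{-1}{\Z}$ with mean value $1$.
We put
\begin{equation}\label{eqn: omega}
\omega_v=\Bigl(\sum_jv_j\,\rho(y_j)\,dy_j\Bigr)\wedge
\Bigl(\sum_j(-1)^{j-1}v_j\,\theta_1\wedge\cdots\wedge\widehat{\theta_j}\wedge\cdots\wedge\theta_g\Bigr).
\end{equation}
This $g$-form lies in $F^{g-1}$.
It is closed on each fiber, and its class there does not depend on $\rho$.
Its coefficients with respect to $dx,dy$ are holomorphic in $\tau$, and they satisfy
\begin{equation}\label{eqn: flat}
\partial_v\omega_v=0.
\end{equation}
Indeed, the second factor of \eqref{eqn: omega} is a constant times a product of $g-1$ forms
$\sum c_j\theta_j$ with $\sum c_jv_j=0$, while $\partial_v\theta_j=v_j\sum_kv_kdy_k$.

The first assertion of the next lemma is \cite{Ma} Lemma 4.1 (cf.~\cite{No}).
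We reprove it because we need the isomorphism explicitly.

\begin{lemma}\label{lem: quartic}
There is an equivariant isomorphism $H^1\mathcal{K}_g\simeq{\Sym}^4{\E}\otimes{\LL}^{-1}$, unique up to scalar.
Suitably normalized, it sends $\delta\nu_Z^+$ to the quartic form
\begin{equation*}
q_Z(s;v)=\partial_v\langle\tilde{\nu},\omega_v\rangle(s),
\end{equation*}
where $\langle\cdot,\cdot\rangle$ is the intersection pairing on the fibers.
\end{lemma}

\begin{proof}
Write ${\E}_{\lambda}$ for the irreducible automorphic vector bundle of highest weight $\lambda$.
The primitive part of $\Hb^{k,g-k}\otimes{\LL}\simeq\wedge^k{\E}\otimes\wedge^k{\E}$ is ${\E}_{(2^k)}$,
and $\Omega^1_S\simeq{\Sym}^2{\E}$.
So $\mathcal{K}_g\otimes{\LL}$ is
\begin{equation*}
{\E}_{(2,2)}\to{\Sym}^2{\E}\otimes{\Sym}^2{\E}\to\wedge^2{\Sym}^2{\E}={\E}_{(3,1)},
\end{equation*}
and by Pieri's rule the middle term is ${\Sym}^4{\E}\oplus{\E}_{(3,1)}\oplus{\E}_{(2,2)}$.
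For $g=1$ the outer terms vanish.
For $g\geq 2$ both maps are nonzero, as one sees by differentiating the primitive class
$\theta_1\wedge\cdots\wedge\theta_k\wedge dy_{k+1}\wedge\cdots\wedge dy_g$ in $\tau_{kk}$ for $k=1,2$.
Hence multiplication of polynomials identifies the cohomology with ${\Sym}^4{\E}$.
Uniqueness is Schur's lemma.

The value at $v$ of the resulting quartic form is obtained by pairing with $v^{\otimes 2}\otimes v^{\otimes 2}$.
As a tangent vector, $v^{\otimes 2}$ is $\partial_v$.
As an element of $\Hb^{g-1,1}\simeq{\E}^{\vee}\otimes{\E}^{\vee}\otimes{\LL}$, it is the class of $\pm\omega_v$,
because the $dy_j$ are dual to the $du_j$ under the polarization.
So the value is $\langle\nabla_{\partial_v}\tilde{\nu},\omega_v\rangle$ up to a constant, and we conclude by \eqref{eqn: flat}.
\end{proof}

\subsection{The formula}\label{ssec: formula}

Let $W$ be a small ball in $S$, identified with an open set of ${\HH}_g$.
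More generally, we allow $W$ to be a small ball in a smooth quasi-projective variety $S_1$
with an unramified morphism $S_1\to S$, provided that $\partial_v$ is tangent to $W$.
In that case $X$ and $Z$ stand for their pullbacks to $S_1$.
For a compactly supported $C^{\infty}$-form $\mu$ of top degree on $W$,
let $\mu_v$ be its contraction with $\partial_v$.

\begin{proposition}\label{prop: integral}
For every closed current $\Omega\in F^2$ representing $[Z]$ on $\pi^{-1}(W)$,
\begin{equation}\label{eqn: integral general}
\int_Wq_Z(\cdot\,;v)\,\mu=\pm\int_{\pi^{-1}(W)}\Omega\wedge\omega_v\wedge\mu_v.
\end{equation}
In particular, with a nonzero constant $c_g$ depending only on $g$,
\begin{equation}\label{eqn: integral}
\int_Wq_Z(\cdot\,;v)\,\mu=c_g\int_Z\lambda_n\wedge\omega_v\wedge\mu_v.
\end{equation}
\end{proposition}

\begin{proof}
For a function $h$ on $W$ we have $dh\wedge\mu_v=(\partial_vh)\mu$.
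As $\omega_v$ is closed on the fibers, \eqref{eqn: flat} therefore gives $d\omega_v\wedge\mu_v=0$. Thus
\begin{equation*}
d(\omega_v\wedge\mu_v)=\pm\,\omega_v\wedge d\mu_v\in F^{\dim X-1}.
\end{equation*}
This form is annihilated by all currents in $F^2$,
so the right side of \eqref{eqn: integral general} is independent of the representative $\Omega$.

Since $\pi^{-1}(W)$ retracts onto a fiber, (R1) applies, and we may take $\Omega=\pm dR$.
The restrictions of $R$ to the fibers give a continuous, hence holomorphic, lift of $\nu_Z$ to $\Hb^g/\mathcal{F}^2$.
By Lemma \ref{lem: quartic}, the function $h(s)=\int_{X_s}R\wedge\omega_v$ satisfies $\partial_vh=q_Z(\cdot\,;v)$.
Two applications of Stokes' theorem give
\begin{equation*}
\int dR\wedge\omega_v\wedge\mu_v=\pm\int R\wedge\omega_v\wedge d\mu_v
=\pm\int_Wh\,d\mu_v=\mp\int_W(\partial_vh)\,\mu.
\end{equation*}
The signs depend only on $g$.
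This proves \eqref{eqn: integral general}, and \eqref{eqn: integral} follows by (R3).
\end{proof}

If $\mu$ has total mass $1$ and is rotation invariant about $s\in W$,
the left side of \eqref{eqn: integral} is $q_Z(s;v)$ by the mean value property.
This is \eqref{eqn: intro}.

\subsection{The modular forms}\label{ssec: modular}

For $1\leq i\leq d$, define $f_Z^{(i)}$ at a point of $U$ to be the $i$-th elementary symmetric polynomial
in the quartic forms $q_Z(s_1;\cdot),\dots,q_Z(s_d;\cdot)$,
where $s_1,\dots,s_d$ are the points of $S$ above it.
This is a holomorphic section of ${\Sym}^{4i}{\E}\otimes{\LL}^{-i}$ over $U$.

\begin{theorem}\label{thm: modular}
The form $f_Z^{(i)}$ extends to a meromorphic Siegel modular form of weight ${\Sym}^{4i}\otimes\det^{-i}$,
with poles of order $\leq i$ along ${\AG}-U$.
For $g=1$ it has no pole at the cusps.
\end{theorem}

\begin{proof}
Passing to a subgroup of $\Gamma$ does not change $f_Z^{(i)}$ on ${\HH}_g$, so we may take $\Gamma$ neat.
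For a $C^{\infty}$-representative $\Omega$ of $[Z]$, formula \eqref{eqn: integral general} for all $\mu$ says that
\begin{equation}\label{eqn: pointwise}
q_Z(s;v)=\pm\int_{X_s}(\iota_{\partial_v}\Omega)\wedge\omega_v.
\end{equation}

Let $\kappa$ be a local equation of a divisorial component of ${\AG}-U$ at a general point.
Above this point, the normalization of ${\AG}$ in $S$ is smooth and locally given by $\kappa=\sigma^e$.
The family $X$ and the form $\omega_v$ extend smoothly across $\sigma=0$.
Complete this extension of $X$ to a normal crossing compactification, and choose $\Omega$ as in (R2).
The vector field $\kappa\partial_v$ is holomorphic and tangent to $\sigma=0$, so its contraction with $\Omega$ is smooth.
By \eqref{eqn: pointwise}, $\kappa q_Z$ is bounded, and hence so is $\kappa^if_Z^{(i)}$.
The extension theorems of Riemann and Hartogs now give the bound on the poles.

Let $g=1$.
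Then $\Omega$ is a closed $(2,0)$-form, so $\Omega=h\,d\tau\wedge du$ with $h$ holomorphic and constant on the fibers.
By \eqref{eqn: pointwise}, $q_Z$ is a constant multiple of $hv^4$.
Choose the basis so that a given cusp is $\tau=i\infty$.
Above it, $X$ extends to a semi-abelian scheme with local coordinates $(\sigma,u)$,
where $d\tau$ is a constant multiple of $d\sigma/\sigma$.
By (R2), $h$ is bounded near $\sigma=0$, and therefore $f_Z^{(i)}$ is bounded at the cusp.
\end{proof}

\section{K-theory elevator}\label{sec: elevator}

We now recall the setting of \cite{Ma} \S 6 and state Theorem \ref{thm: intro main} precisely.
Let $g\geq 2$ and let $I$ be as in \S \ref{ssec: Siegel}.
It is assumed that no element of $\Gamma$ stabilizing $I$ acts by $-1$ on $I^{\perp}/I$.

\subsection{Rank $1$ degeneration}\label{ssec: degeneration}

Let $\mathcal{A}'$ be a Zariski open set of the partial toroidal compactification ${\AG}\sqcup\Delta_I$,
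with local coordinates $(\tau',w,t)$ along $\Delta_I=\{t=0\}$.
Let $\mathcal{X}'\to\mathcal{A}'$ be the rank $1$ degeneration of the universal family.
It is projective, $\mathcal{X}'$ is smooth, and the boundary is a normal crossing divisor.
As in \cite{Ma}, the singular fibers are assumed to be irreducible.
Each of them is then obtained from a ${\proj}^1$-bundle ${\proj}(\mathcal{O}_B\oplus L)$,
where $[B]\in{\AI}$, by gluing the $0$-section to the $\infty$-section with a shift.

The \textit{product locus} ${\AIt}\subset\Delta_I$ is where $L$ and the shift are trivial.
The fiber there is $B\times Q_0$, with $Q_0={\proj}^1/(0\sim\infty)$.
We write $z$ for the coordinate of $Q_0$.
Again as in \cite{Ma}, the projection $\phi_0\colon{\AIt}\to{\AI}$ is assumed to be dominant with finite fibers.
After shrinking, it is \'etale, and the family over ${\AIt}$ is identified with $\mathcal{X}_I\times Q_0$,
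where $\mathcal{X}_I$ is the pullback of the universal family of genus $g-1$.

We put $\zeta=\exp(2\pi iu_g)$.
The following standard facts are all we need about $\mathcal{X}'$.

\begin{lemma}\label{lem: model}
(1) Near any point of a singular fiber, the branches of $u'$ are holomorphic,
and those of $\zeta$ are meromorphic with zeros and poles only along $t=0$.

(2) Over ${\AIt}$, the coordinates $u$ identify the smooth part $B\times{\C}^{\ast}$ of the fiber
with ${\C}^g/(\Lambda\cap I^{\perp})$, by a group isomorphism up to translation.
\end{lemma}

\begin{proof}
In the usual constructions (\cite{Na}, \cite{HKW}) this is read off from the toric charts,
whose coordinates are $(\tau',w,u',\zeta,t/\zeta)$.
We add an argument which does not depend on the construction.

Let $G\to\mathcal{A}'$ be the semi-abelian extension of the universal family (\cite{FC}).
It is uniformized by $u$, and its fibers over $t=0$ are ${\C}^g/(\Lambda\cap I^{\perp})$.
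At the generic point of $\Delta_I$, the smooth locus of $\mathcal{X}'\to\mathcal{A}'$ is a weak N\'eron model
(\cite{BLR} \S 3.5), so its irreducible special fiber dominates that of the N\'eron model.
Hence $\mathcal{X}'$ and $G$ are isomorphic in codimension $1$.
A period multiplies $\zeta$ by a unit and a power of $t$,
so (1) holds outside a subset of codimension $\geq 2$.
The complement of this subset in a ball is simply connected, and (1) follows everywhere by Hartogs' theorem.

At a smooth point of a fiber, the branch of $u$ which uniformizes $G$ is holomorphic with nonzero Jacobian,
since this can be tested in codimension $1$.
Thus the smooth locus maps to $G$ by a birational \'etale morphism, that is, by an open embedding.
This gives (2), because a morphism between semi-abelian varieties is a homomorphism up to translation.
\end{proof}

We normalize signs so that, in (2), $a_g$ is the class of the unit circle
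and $B$ receives its tautological marking by $(\Lambda\cap I^{\perp})/(\Lambda\cap I)$.
This is achieved by composing with $z\mapsto z^{-1}$ and with $-1$ on $B$ if necessary,
which affects the invariants below only by a sign.

\subsection{The statement}\label{ssec: statement}

Let $U'\subset\mathcal{A}'$ be Zariski open; after shrinking, we may suppose that it contains ${\AIt}$.
Let $S'\to U'$ be an \'etale cover of degree $d$, and let $X'\to S'$ be the pullback of $\mathcal{X}'$.
Its restrictions over $U=U'\cap{\AG}$ and over ${\AIt}$ are denoted by
\begin{equation*}
X\to S \qquad \textrm{and} \qquad X_I\times Q_0\to S_I.
\end{equation*}

Let $Z'$ be a family of cycles of type $(2,n)$ on $X'\to S'$
whose restriction $Z$ to $X$ is nullhomologous on the fibers.
The \textit{K-theory elevator} $Z_I$ is the pullback of $Z'$ by
\begin{equation*}
X_I\times\square\times\square^n\to X_I\times Q_0\times\square^n.
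\end{equation*}
As always in this construction (\cite{elevator} \S 2.5), $Z'$ is understood to meet
the double loci of the fibers over $S_I$, multiplied by $\square^n$ or by its faces, properly.
Then $Z_I$ is a family of cycles of type $(2,n+1)$ on $X_I\to S_I$, with $z$ as the first cubical coordinate.

Taking symmetric polynomials of $q_{Z_I}$ along the fibers of $S_I\to{\AIt}$, as in \S \ref{ssec: modular},
we obtain holomorphic sections $f_{Z_I}^{(i)}$ over ${\AIt}$ for $1\leq i\leq d$.

\begin{theorem}\label{thm: main}
Assume that no divisorial component of ${\AG}-U$ contains ${\AI}$ in its closure.
Then $f_Z^{(i)}$ is regular at $I$, and
\begin{equation*}
\phi_0^{\ast}\,\Phi_If_Z^{(i)}=c^i\,f_{Z_I}^{(i)}
\end{equation*}
for a nonzero constant $c$ depending only on $g$.
In particular, $f_{Z_I}^{(i)}$ descends to a meromorphic Siegel modular form
of weight ${\Sym}^{4i}\otimes\det^{-i}$ on ${\AI}$.
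\end{theorem}

\section{Proof of Theorem \ref{thm: main}}\label{sec: proof}

We choose coordinates in \S \ref{ssec: adapted}, take the limit of \eqref{eqn: integral} in \S \ref{ssec: limit},
and finish in \S \ref{ssec: completion}.

\subsection{Adapted coordinates}\label{ssec: adapted}

\begin{lemma}\label{lem: adapted}
Near any point of ${\AIt}$, the symplectic basis and the origin of $u$ can be chosen so that
${\AIt}$ is defined by $w=t=0$ and, over ${\AIt}$, the projection to $\mathcal{X}_I$ is $u\mapsto u'$ and $z=\zeta$.
\end{lemma}

\begin{proof}
Lemma \ref{lem: model} (2) gives a splitting
\begin{equation*}
\Lambda\cap I^{\perp}=H_1(B\times{\C}^{\ast},{\Z})=H_1(B,{\Z})\oplus{\Z}a_g,
\end{equation*}
which is locally constant along ${\AIt}$.
Choose $a_j,b_j$ for $j<g$ in $H_1(B,{\Q})$, and complete them with $a_g$ to a symplectic basis.
On each fiber over ${\AIt}$, the invariant forms $dz/z$ and $2\pi i\,du_g$ have the same periods over $a_1,\dots,a_g$,
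so they are equal.
Comparing their periods over $b_1,\dots,b_{g-1}$ gives $w=0$.
Being \'etale over ${\AI}$, the product locus is then open in $\{w=t=0\}$.
The last two assertions now hold up to a translation depending holomorphically on $\tau'$,
and we absorb this translation into the origin.
\end{proof}

\subsection{Passing to the limit}\label{ssec: limit}

We lift these coordinates to a sheet of $S'\to U'$, and let $V\subset S_I$ be a small ball on this sheet.

\begin{proposition}\label{prop: limit}
For $\tau'$ in a dense open subset of $V$ and for all $v=(v',0)$, we have
\begin{equation*}
\lim_{t\to 0}q_Z(\tau',0,t;v)=c\,q_{Z_I}(\tau';v'),
\end{equation*}
where $c\ne 0$ depends only on $g$.
\end{proposition}

\begin{proof}
We work over the slice $T=V\times\{|t|<\varepsilon\}\subset S'$ defined by $w=0$.
Put $m=\dim V$, and write $Z(t)$ for the restriction of $Z'$ over $V\times\{t\}$.
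Note that $n\leq 1$; if $n=0$, all mention of $z_1$ is to be ignored.

\smallskip
\textit{Step 1: the common integrand.}
Over $T$ we have $u'=x'+\tau'y'$.
The form $\omega_{v'}$, defined by \eqref{eqn: omega} in genus $g-1$ with the same $N$ and $\rho$,
involves only the variables $(u',\tau')$ and is invariant under $\Lambda$.
By Lemma \ref{lem: model} (1), it is smooth on the whole of $X'|_T$.
For a test form $\mu$ on $V$ we put
\begin{equation*}
\eta=\omega_{v'}\wedge\mu_{v'}, \qquad \Psi=\frac{d\zeta}{\zeta}\wedge\lambda_n\wedge\eta.
\end{equation*}

Fix $t\ne 0$.
The map $\tau'\mapsto{\rm diag}(\tau',\tau_{gg})$ takes the product with a fixed elliptic curve, up to isogeny.
So it induces an algebraic morphism from a Siegel modular variety of genus $g-1$ to ${\AG}$.
Pulling back $S$ by this morphism, we see that $V\times\{t\}$ is a ball of the kind allowed in \S \ref{ssec: formula}.
Over this ball we have $\partial_v=\partial_{v'}$ and $\theta_g=du_g$, whence
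\begin{equation*}
\omega_v=\frac{1}{2\pi i}\,\omega_{v'}\wedge\frac{d\zeta}{\zeta}.
\end{equation*}
On the other hand, $\zeta$ is the first cubical coordinate of $Z_I$ by Lemma \ref{lem: adapted}.
Therefore \eqref{eqn: integral}, applied in genus $g$ and in genus $g-1$, reads
\begin{equation}\label{eqn: two integrals}
\begin{split}
\int_Vq_Z(\cdot\,,0,t;v)\,\mu &=\pm\frac{c_g}{2\pi i}\int_{Z(t)}\Psi, \\
\int_Vq_{Z_I}(\cdot\,;v')\,\mu &=c_{g-1}\int_{Z_I}\Psi.
\end{split}
\end{equation}

\smallskip
\textit{Step 2: the choice of $\rho$.}
The fibers of $Z'$ over $S'$ have dimension $\leq 1$.
So $Z'|_T$ has pure dimension $m+2$ and no component in $t=0$.
Let $Y$ be the normalization of the closure of its support in $X'|_T\times({\proj}^1)^n$.
It is proper over $T$.
Below, its components are counted with their multiplicities in $Z'|_T$.

Let $D\subset Y$ be the reduced divisor where $t=0$ or $z_1\in\{0,\infty\}$.
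Let $P$ be the set of points over $t=0$ at which $Y$ or $D$ is singular.
Since $Y$ is normal, $\dim P\leq m$.
Hence the fiber $P_p$ is finite for all $p$ in a dense open subset of $V$. Fix such a point $p$.
The continuous functions
\begin{equation*}
y_1,\dots,y_{g-1}\colon Y\to{\R}/N^{-1}{\Z}
\end{equation*}
take finitely many values on $P_p$, and we choose $\rho$ to vanish near these values.
Then $\omega_{v'}$ vanishes near $P_p$.
By properness, we may shrink $V$ around $p$ so that $\omega_{v'}$, and with it $\eta$, vanishes near $P$.

\smallskip
\textit{Step 3: the limit.}
Near a point over $t=0$ outside $P$, the space $Y$ has a local coordinate $\xi$ with $D=\{\xi=0\}$ and $t=\xi^e$.
Each of $\zeta$ and $z_1$ is a power of $\xi$ times a unit.
Replacing them by these units in $\Psi$, we obtain a smooth form $\Psi_0$
which agrees with $\Psi$ on the level sets $\xi={\rm const}\ne 0$.
A level set of $t$ consists of $e$ such sheets, and they converge to $\{\xi=0\}$ as $t\to 0$.
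The support of $\eta$ is proper over the $t$-disc, so a finite partition of unity gives
\begin{equation}\label{eqn: sum over E}
\lim_{t\to 0}\int_{Z(t)}\Psi=\sum_Ee_E\int_E\Psi_0, \qquad \textrm{where} \quad {\rm div}_Y(t)=\sum_Ee_EE.
\end{equation}

Normalization is a finite map, so the image of each $E$ has dimension $m+1$.
If this image lies in $\{z=1\}$ or in $\{z_1=1\}$,
then $\zeta$ or $z_1$ is a unit which is constant on $E$, and so $\Psi_0|_E=0$.
Otherwise, by the proper intersection conditions, it lies neither in the double locus nor in a face.
Then $\zeta$ and $z_1$ are units at a general point of $E$, and $\Psi_0|_E=\Psi|_E$.
By the projection formula for the divisor of $t$,
the terms $e_EE$ of this second kind push forward to the closure of $Z_I$.
Thus \eqref{eqn: sum over E} says that
\begin{equation*}
\lim_{t\to 0}\int_{Z(t)}\Psi=\int_{Z_I}\Psi.
\end{equation*}
Finally, take $\mu$ of total mass $1$ and rotation invariant about $p$.
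By the mean value property, \eqref{eqn: two integrals} gives the assertion at $p$,
with $c=\pm c_g/(2\pi i\,c_{g-1})$.
\end{proof}

\subsection{Completion of the proof}\label{ssec: completion}

By the theorem of Baily and Borel, $\mathcal{A}_{\Gamma}^{\ast}$ is the Proj of the ring of scalar-valued modular forms.
The assumption on $U$ therefore provides such a form $f_0$
which vanishes on the divisorial components of ${\AG}-U$ but not identically on ${\AI}$.
By Theorem \ref{thm: modular}, $f_0^if_Z^{(i)}$ is holomorphic. So $f_Z^{(i)}$ is regular at $I$.

Near any point of ${\AIt}$, take the coordinates of Lemma \ref{lem: adapted}
and apply Proposition \ref{prop: limit} on each of the $d$ sheets of $S'\to U'$.
Forming the $i$-th elementary symmetric polynomial and using \eqref{eqn: Siegel}, we find
\begin{equation*}
\Phi_If_Z^{(i)}(\tau';v')=\lim_{t\to 0}f_Z^{(i)}(\tau',0,t;(v',0))=c^i\,f_{Z_I}^{(i)}(\tau';v')
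\end{equation*}
for $\tau'$ in a dense open set.
Both sides are meromorphic in $\tau'$, so they coincide.
This completes the proof of Theorem \ref{thm: main}. \qed

\begin{remark}
The assumption on the divisorial components of ${\AG}-U$ served only to define $\Phi_If_Z^{(i)}$.
Proposition \ref{prop: limit} holds without it.
Thus, even when $f_Z^{(i)}$ is not regular at $I$,
the limit of its restriction to $w=0$ and $v_g=0$ is $c^if_{Z_I}^{(i)}$ for general $\tau'$.
\end{remark}

\end{document}
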